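\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[The Sobolev stability time of plane waves]{The Sobolev stability time of plane waves for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37K45, 37K55, 35Q55}

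\begin{abstract}
We study how long a solution of the nonlinear Schr\"odinger equation on $\T^d$ stays $O(\varepsilon)$-close in $H^s$ to the orbit of a linearly stable plane wave. For almost every mass, the time $\varepsilon^{-K}$ is reached as soon as $s\ge d/2+10(K+1)^2$. A threshold quadratic in $K$ holds for all masses outside a set of Hausdorff dimension zero. Conversely, for $d\geq 2$, every integer power, every such plane wave and every $s>1$, the distance can grow by any prescribed factor within time $O(\varepsilon^{-2s-2})$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work with the equation
\begin{align}\label{nls}
i\partial_t\psi=\Delta\psi+\lambda|\psi|^{2p}\psi,\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{align}
where $p\ge1$ is an integer and $\lambda=\pm1$. The defocusing case is $\lambda=-1$. The torus carries its normalized measure, and $\psi_k$ denotes a Fourier coefficient. For $m\in\Z^d$ and $L>0$, the datum $\sqrt L e^{im\cdot x}$ generates a plane wave of mass $L$. We consider masses in the range of linear stability
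\begin{align*}
\cL:=\{L>0:\ 1-2p\lambda L^p>0\}.
\end{align*}
Among functions of mass $L$, the distance to the orbit of this wave is measured by
\begin{align*}
D_s(\psi):=\|e^{-im\cdot x}\psi-\psi_m\|_{H^s};
\end{align*}
see Appendix \ref{app}. The statements below hold for every $m$, and the constants in the theorems do not depend on $m$.

The following result is due to Faou, Gauckler and Lubich \cite{FGL} for $p=1$ and to Wilson \cite{W} for all $p$. Both proofs rest on Birkhoff normal forms of the kind developed by Bambusi and Gr\'ebert \cite{BG}.

\begin{theorem}[\cite{FGL,W}]\label{old}
Fix $L_0\in\cL$ and $K>1$. There are $s_0$ and $C$ such that, for almost every $L\in(0,L_0]$ and every $s\ge s_0$, each solution of mass $L$ for which $\varepsilon=D_s(\psi(0))$ is small enough satisfies $D_s(\psi(t))\le C\varepsilon$ for $0\le t\le\varepsilon^{-K}$.
\end{theorem}

Bambusi, Feola and Montalto \cite{BFM} treat plane waves on general flat tori. These statements leave the size of $s_0$ unspecified. For small solutions of other equations the relation between $s_0$ and $K$ has been quantified, for instance by Liu and Xiang \cite{LX}, and Biasco, Massetti and Procesi \cite{BMP} obtain a linear relation on the circle by using infinitely many external parameters. Here the mass is the only parameter. Our first result gives an explicit threshold and a much smaller exceptional set. Put
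\begin{align}\label{muB}
\mu:=-\lambda pL^p,\qquad B:=\max\{1+2\mu,(1+2\mu)^{-1}\}^{1/4}.
\end{align}

\begin{theorem}\label{stab}
For each $\theta\in(0,1]$ there is a set $E_\theta\subset\cL$ of zero $\theta$-dimensional Hausdorff measure with the following property. Let $L\in\cL\setminus E_\theta$, $K\ge1$ and
\begin{align*}
s\ge\frac d2+\frac{10}{\theta}(K+1)^2.
\end{align*}
There is $\varepsilon_0>0$ such that, if $\|\psi(0)\|_{L^2}^2=L$ and $D_s(\psi(0))\le\varepsilon\le\varepsilon_0$, then the solution of \eqref{nls} exists for $|t|\le\varepsilon^{-K}$ and
\begin{align*}
D_s(\psi(t))\le 2B^2\varepsilon\qquad\mbox{for }|t|\le\varepsilon^{-K}.
\end{align*}
\end{theorem}

Since $B$ is bounded on $(0,L_0]$, the case $\theta=1$ contains Theorem \ref{old}. Outside $\bigcap_\theta E_\theta$, which has Hausdorff dimension zero, the threshold is $d/2+O_L(K^2)$.

One would like to remove the dependence of $s$ on $K$ altogether, so that a single Sobolev space serves for all $K$. Our second result shows that this is impossible when $d\ge2$, whatever the mass.

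\begin{theorem}\label{instab}
Let $d\ge2$, $L\in\cL$, $s>1$ and $A>1$. There is a constant $C$ such that for every $\varepsilon\in(0,1]$ there are a time $0<T\le C\varepsilon^{-2s-2}$ and a smooth solution of \eqref{nls} on $[0,T]$, of mass $L$, with
\begin{align*}
D_s(\psi(0))\le\varepsilon,\qquad D_s(\psi(T))\ge A\varepsilon.
\end{align*}
\end{theorem}

Let $K_*(s,L)$ be the supremum of the exponents $K$ for which the conclusion of Theorem \ref{old} holds at the given $s$ and $L$, with some constant $C=C(K,s,L)$.

\begin{corollary}\label{cor}
Let $d\ge2$.
\begin{enumerate}
\item For almost every $L\in\cL$ and every $s\ge d/2+40$,
\begin{align}\label{twosided}
\sqrt{(s-d/2)/10}-1\le K_*(s,L)\le 2s+2.
\end{align}
The upper bound holds for every $L\in\cL$ and $s>1$.
\item For every $L\in\cL$, $s>1$ and $\delta>0$, some smooth solution of mass $L$ satisfies $\|\psi(0)-\sqrt Le^{im\cdot x}\|_{H^s}\le\delta$ and $\|\psi(T)\|_{H^s}\ge1/\delta$ at some time $T>0$.
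\end{enumerate}
\end{corollary}

So the stability time in $H^s$ is polynomial, and the best $s_0$ in Theorem \ref{old} grows at least linearly and at most quadratically in $K$. We do not close this gap. Section \ref{sec.concl} states a Diophantine estimate that would close it.

Earlier instability results for plane waves concern the cubic equation. Hani \cite{H} proved instability in $H^s(\T^2)$ for $0<s<1$, using the cascade of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Guardia, Hani, Haus, Maspero and Procesi \cite{GHHMP} extended this to finite-gap tori and explained why the method stops at $s=1$. Giuliani and Scandone \cite{GS} obtained growth for $s>1$ from data close to a plane wave in a weaker norm. The closest result is due to Chen \cite{C}: for the defocusing cubic equation on $\T^2$ and $s\ge2$, every $H^s$ neighborhood of a plane wave contains a datum whose $H^s$ norm tends to infinity. In that case Lyapunov instability is therefore known, in a stronger form than Corollary \ref{cor}(2). Chen's construction uses the integrability of the cubic equation on the circle. To our knowledge, the new points in Theorem \ref{instab} are the polynomial bound for the time in terms of the distance to the wave, the powers $p\ge2$, and the range $1<s<2$. Upper bounds on normal form stability times, for specially constructed nonlocal equations, appear in Yu and Li \cite{YL}.

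To prove Theorem \ref{stab} we bound each small divisor by a power of a product of the indices involved, in the spirit of Bourgain \cite{B}, and match this loss with the decay of all the factors of the monomial. Normalizing only above a threshold and grouping actions into geometric blocks are devices used by Bernier and Gr\'ebert \cite{BeG}.

To prove Theorem \ref{instab} we place the cascade of \cite{CKSTT} at frequencies of size $N$. As observed in \cite{H,GHHMP}, the background detunes it by $O(N^{-2})$, which is too much when $s>1$. We cancel the detuning exactly. To each mode of the cascade we attach a low mode perpendicular to it, with amplitude of order $1/N$. To leading order, and up to a common shift, this low mode changes the frequency of its partner and of no other mode of the cascade. Tuning the actions of a background to restore resonance is also central in \cite{C}, where it is done with one-dimensional finite-gap solutions.

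\section{Functional Setting}

Let $\Gamma$ be a sublattice of $\Z^d$ and $\cZ=\Gamma\setminus\{0\}$. We take $\Gamma=\Z^d$ for Theorem \ref{stab}. For $z=(z_k)_{k\in\cZ}$, $s\ge0$ and $N\ge1$, put
\begin{align*}
\|z\|_s:=\Big(\sum_k\langle k\rangle^{2s}|z_k|^2\Big)^{1/2},\qquad
\|z\|_{s,N}:=\sum_k(1+|k|/N)^s|z_k|,
\end{align*}
where $\langle k\rangle^2=1+|k|^2$. A sequence is \emph{smooth} if $\|z\|_s<\infty$ for all $s$.

\begin{definition}
An admissible norm $\|\cdot\|$ is either $\|\cdot\|_s$ with $s>d/2$, or $\|\cdot\|_{s,N}$.
\end{definition}

An admissible norm is monotone in the moduli $|z_k|$, is invariant under $k\mapsto-k$, dominates the $\ell^1$ norm, and satisfies $\|z*z'\|\le C\|z\|\|z'\|$. For $\|\cdot\|_{s,N}$ the last two properties hold with constant $1$. This is why the constants below do not depend on $N$.

\begin{definition}
A monomial of degree $j$ is a product $z^{\bk}=z_{k_1}^{\sigma_1}\cdots z_{k_j}^{\sigma_j}$ with $k_i\in\cZ$, $\sigma_i=\pm1$ and
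\begin{align}\label{mom}
\sigma_1k_1+\cdots+\sigma_jk_j=0.
\end{align}
Here $z^{+1}=z$ and $z^{-1}=\bar z$. We denote by $\cP_j$ the space of real-valued polynomials $F=\sum_{\bk}F_{\bk}z^{\bk}$, homogeneous of degree $j$, with symmetric coefficients and $|F|:=\sup|F_{\bk}|<\infty$.
\end{definition}

Our conventions for vector fields and Poisson brackets are
\begin{align*}
(X_F)_k=-i\partial_{\bar z_k}F,\qquad
\{F,G\}=-i\sum_k\big(\partial_{z_k}F\,\partial_{\bar z_k}G-\partial_{\bar z_k}F\,\partial_{z_k}G\big).
\end{align*}

\begin{lemma}\label{alg}
Let $F\in\cP_j$ and $G\in\cP_{j'}$. Then $\{F,G\}\in\cP_{j+j'-2}$ and $|\{F,G\}|\le 2jj'|F||G|$. The field $X_F$ comes from a real $(j-1)$-linear map whose norm, for any admissible norm, is at most $C|F|$. Moreover, for every $s'\ge0$,
\begin{align}\label{tame}
\|X_F(z)\|_{s'}\le C_{s',j}|F|\,\|z\|_{\ell^1}^{j-2}\|z\|_{s'}.
\end{align}
\end{lemma}

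\begin{proof}
In a bracket, \eqref{mom} determines the contracted index once its sign and the other indices are given. This gives the first claim. By \eqref{mom} again, the multilinear map is bounded componentwise by $j|F|$ times a finite sum of convolutions of the moduli of its arguments and of their reflections. The other claims follow from the algebra property, from $\langle\sum k_i\rangle^{s'}\le C\sum\langle k_i\rangle^{s'}$ and from Young's inequality.
\end{proof}

We also use the standard local theory. Equation \eqref{nls} is locally well posed in $H^s$ for $s>d/2$, and a smooth solution continues to exist and stays smooth as long as its Fourier coefficients are bounded in $\ell^1$.

\section{Symmetry Reduction and Diagonalization}\label{sec.red}

This section follows \cite{FGL,W}. By Appendix \ref{app} we may take $m=0$. The function $u=\bar\psi$ solves $i\dot u_k=\partial_{\bar u_k}E$, where
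\begin{align*}
E(u)=\int|\nabla u|^2-\frac{\lambda}{p+1}\int|u|^{2p+2}.
\end{align*}
The flow preserves Fourier support in $\Gamma$. For a solution of mass $L$ with $u_0\neq0$, write
\begin{align*}
u=e^{i\varphi}(\varrho+v),\qquad \int v=0,\qquad\varrho=(L-\|v\|_{L^2}^2)^{1/2}.
\end{align*}
Then $D_s(\psi)=\|v\|_s$. The equation for the zero mode gives $\varrho\dot\varphi=-\operatorname{Re}(\partial_{\bar u_0}E)(\varrho+v)$. Inserting this into the other equations, we find $i\dot v_k=\partial_{\bar v_k}H$ with $H(v):=E(\varrho+v)-E(\sqrt L)$.

Let $H_j$ be the part of degree $j$ in the Taylor expansion of $H$. With $\mu$ as in \eqref{muB}, so that $\mu>-1/2$ and $\mu\ne0$, the binomial formula gives
\begin{align}
H_2&=\int|\nabla v|^2+\frac\mu2\int(v+\bar v)^2,\nonumber\\
H_3&=\frac{\mu}{\sqrt L}\int\Big(\frac{p+1}2|v|^2(v+\bar v)+\frac{p-1}6(v^3+\bar v^3)\Big),\label{H3}\\
H_4&=\kappa\int|v|^4+\kappa'\Big(\int|v|^2\Big)^2+\widetilde H_4,\qquad\kappa=\frac{p(p+1)\mu}{4L}\ne0.\label{H4}
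\end{align}
Here $\kappa'$ is real, and $\widetilde H_4$ is a linear combination of the real parts of $\int v^4$, $\int v^3\bar v$ and $\int|v|^2\int v^2$.

Define
\begin{align*}
\omega_n:=\sqrt{n(n+2\mu)},\qquad\Omega_k:=\omega_{|k|^2},\qquad a_k\pm b_k:=(|k|^2/\Omega_k)^{\pm1/2}.
\end{align*}
Since $a_k^2-b_k^2=1$, the substitution $v_k=a_kz_k+b_k\bar z_{-k}$ is symplectic. It satisfies $v_k\pm\bar v_{-k}=(a_k\pm b_k)(z_k\pm\bar z_{-k})$. Hence
\begin{align}\label{bog}
H_2=\sum_k\Omega_k|z_k|^2,\qquad B^{-1}\|z\|_s\le\|v\|_s\le B\|z\|_s.
\end{align}
Also $a_k\to1$ and $b_k\to0$ as $|k|\to\infty$. From now on $H$ is regarded as a function of $z$.

The potential energy is a finite linear combination of terms $\varrho^{2p+2-j-j'}\int v^j\bar v^{j'}$. Therefore $H_j\in\cP_j$ for $j\ge3$. For the same reason, for each $r\ge3$ and each admissible norm,
\begin{align}\label{taylor}
H=H_2+H_3+\cdots+H_r+R,\qquad\|X_R(z)\|\le C\|z\|^r
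\end{align}
on a ball around the origin, on which $X_R$ is real analytic. The radius and the constant do not depend on $N$.

\section{Normal Form}

The \emph{divisor} of a monomial is $\Omega(\bk):=\sum_i\sigma_i\Omega_{k_i}$. Thus $\{H_2,z^{\bk}\}=i\Omega(\bk)z^{\bk}$.

\subsection{Normal Form Theorem}

Both main results use the following form of the Birkhoff construction. Its constants depend on the frequencies only through a lower bound for the divisors being removed.

\begin{theorem}\label{nf}
Fix $r\ge3$, $C_0\ge1$ and an admissible norm. Let $H$ have the form \eqref{taylor}, where $H_2=\sum\Omega_k|z_k|^2$ has arbitrary real frequencies of polynomial growth, $|H_j|\le C_0$, and $\|X_R(z)\|\le C_0\|z\|^r$ for $\|z\|\le1/C_0$. Let $\cE$ be a set of monomials of degrees $3,\dots,r$, closed under conjugation, on which $|\Omega(\bk)|\ge1/C_0$.

Then there are $R_0,C>0$ and a symplectic map $\Phi$ such that $\Phi$ and $\Phi^{-1}$ are defined for $\|y\|\le R_0$ and satisfy, for every $s'\ge0$,
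\begin{align}\label{close}
\|\Phi^{\pm1}(y)-y\|\le C\|y\|^2,\qquad\|\Phi^{\pm1}(y)-y\|_{s'}\le C_{s'}\|y\|\,\|y\|_{s'}.
\end{align}
For smooth solutions, the substitution $z=\Phi(y)$ turns the equations of $H$ into
\begin{align}\label{normal}
i\dot y_k=\Omega_ky_k+\partial_{\bar y_k}Z(y)+\cX_k(y),\qquad\|\cX(y)\|\le C\|y\|^r.
\end{align}
Here $Z=Z_3+\cdots+Z_r$ contains no monomial of $\cE$, $Z_j\in\cP_j$ and $|Z_j|\le C$. The constants depend only on $r$, $C_0$, $d$ and the Sobolev indices.

If $r\ge4$ and $\cE$ contains all cubic monomials, then $Z_4$ is obtained by deleting the monomials of $\cE$ from
\begin{align}\label{Z4}
H_4+\tfrac12\{H_3,\chi_3\},\qquad(\chi_3)_{\bk}=i(H_3)_{\bk}/\Omega(\bk).
\end{align}
\end{theorem}

\begin{proof}
Suppose the monomials of $\cE$ of degree less than $j$ have been removed. Let $F\in\cP_j$ collect the monomials of $\cE$ of degree $j$ in the current Hamiltonian, and put $\chi_{\bk}=iF_{\bk}/\Omega(\bk)$. Then $\chi\in\cP_j$, $|\chi|\le C_0|F|$ and $\{H_2,\chi\}=-F$.

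By Lemma \ref{alg} and Gronwall's inequality, the flow $\phi^t$ of $X_\chi$ exists for $|t|\le1$ on a small ball, has bounded differential, and obeys the bounds \eqref{close}. In particular it preserves smoothness, which justifies the computations with $H_2$. With $\ad G=\{G,\chi\}$, Taylor's formula reads
\begin{align*}
G\circ\phi^1=\sum_{n<r}\frac{\ad^nG}{n!}+\int_0^1\frac{(1-t)^{r-1}}{(r-1)!}(\ad^rG)\circ\phi^t\,dt.
\end{align*}
Apply it to $H_2$ and to each homogeneous term of degree $3,\dots,r$. Since $\ad H_2=-F$, Lemma \ref{alg} bounds all the iterated brackets. The terms of degree less than $j$ are unchanged, and $F$ is cancelled in degree $j$. The terms of degree greater than $r$, the integrals, and the old remainder composed with $\phi^1$ have vector fields of size $O(\|y\|^r)$, because $X_{G\circ\phi^t}=(d\phi^t)^{-1}X_G\circ\phi^t$.

We take for $\Phi$ the composition of these maps for $j=3,\dots,r$. If $F=H_3$ at the first step, the new quartic term is $H_4+\ad H_3+\frac12\ad^2H_2$, which is \eqref{Z4}.
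\end{proof}

\subsection{Nonresonance Condition}

This subsection is used only for Theorem \ref{stab}. For an integer $M\ge1$, define the step function
\begin{align}\label{W}
W(n):=2^{\lfloor M\log_2(1+n)\rfloor/M},\qquad\mbox{so that}\qquad 2^{-1/M}(1+n)<W(n)\le1+n.
\end{align}
Order the factors of a monomial of degree $j\ge3$ so that the integers $n_i=|k_i|^2$ satisfy $n_1\ge\cdots\ge n_j$.

\begin{definition}
The monomial is paired if $\sum_{i:\,n_i=n}\sigma_i=0$ for every $n$. Its height is
\begin{align}\label{height}
G:=\begin{cases}n_2\,n_4\cdots n_j&\mbox{if }\sigma_1=-\sigma_2\mbox{ and }W(n_1)=W(n_2),\\
n_3\,n_4\cdots n_j&\mbox{otherwise.}\end{cases}
\end{align}
\end{definition}

\begin{theorem}\label{nonres}
Let $\theta\in(0,1]$ and $\tau=5/\theta$. For all $\mu>-1/2$ outside a set of zero $\theta$-dimensional Hausdorff measure, the following holds. For every $M\geq1$ and $j\ge3$ there is $c>0$ such that all unpaired monomials of degree $j$ satisfy
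\begin{align}\label{nr}
|\Omega(\bk)|\ge c\,G^{-\tau j}.
\end{align}
\end{theorem}

The proof needs a sublevel estimate that involves only the smallest index.

\begin{lemma}\label{sub}
Let $J\subset(-1/2,\infty)$ be a compact interval and
\begin{align}\label{f}
f(\mu)=n_0+\sum_{n\ge1}\ell_n\omega_n(\mu),\qquad n_0,\ell_n\in\Z,\qquad0<\sum|\ell_n|\le j.
\end{align}
Suppose the support of $\ell$ has $\nu$ elements, the least being $n_*$. If $0\le\delta n_*^{2\nu-2}\le1$, then $\{\mu\in J:|f(\mu)|\le\delta\}$ is covered by at most $C$ intervals of length at most $C(\delta n_*^{2\nu-2})^{1/j}$, where $C=C(j,J)$.
\end{lemma}

\begin{proof}
With $x_n=(n+2\mu)^{-1}$ we have $\partial_\mu^i\omega_n=c_i\omega_nx_n^i$, where $c_i\ne0$ depends only on $i$. For fixed $\mu$, write $x\prod(x-x_n)=\sum_{i=1}^\nu\pi_ix^i$, the product being over the support of $\ell$ with $n_*$ removed. The $\pi_i$ are bounded, and
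\begin{align*}
\sum_{i=1}^\nu\frac{\pi_i}{c_i}f^{(i)}(\mu)=\ell_{n_*}\omega_{n_*}x_{n_*}\prod(x_{n_*}-x_n).
\end{align*}
Now $\omega_{n_*}x_{n_*}\ge c$ and $x_{n_*}-x_n\ge cn_*^{-2}$. So at each point of $J$ we have $|f^{(i)}|\ge\beta:=c'n_*^{2-2\nu}$ for some $1\le i\le\nu$.

The set $\{\mu\in J:|f|\le\delta,\ |f^{(i)}|\ge\beta\}$ is semialgebraic, of complexity bounded in terms of $j$. It is therefore a union of boundedly many intervals. If one of them has length $l$, the mean value theorem for the $i$th finite difference gives $\beta(l/i)^i\le2^i\delta$. Since $i\le j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonres}]
By countable additivity we may fix $M$, $j$ and a compact interval $J$. On $J$ we have $\omega_n=n+\mu+O(1/n)$ and $\omega_{n+1}-\omega_n\ge1$. The divisor depends only on the tuple $(n_i,\sigma_i)$, and it has modulus at least $1$ unless
\begin{align}\label{near}
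|\sigma_1n_1+\sigma_2n_2|\le Cn_3.
\end{align}
We consider only unpaired tuples satisfying \eqref{near}.

Call a tuple \emph{remote} if $\sigma_1=-\sigma_2$, $W(n_1)\ne W(n_2)$ and $n_2>G^{\tau j+1}$. To a remote tuple we associate the function
\begin{align}\label{remote}
f=\sigma_1(n_1-n_2)+\sum_{i\ge3}\sigma_i\omega_{n_i}=\Omega(\bk)+O(1/n_2).
\end{align}
To any other tuple we associate $f=\Omega(\bk)$.

We first count the functions that arise from tuples with $X\le G<2X$, where $X\ge2$. The $j-2$ integers whose product is $G$ can be chosen in $O(X\log^jX)$ ways. There are three cases.
\begin{itemize}
\item If $\sigma_1=\sigma_2$, then $n_1,n_2=O(X)$ by \eqref{near}.
\item If $\sigma_1=-\sigma_2$ and $W(n_1)=W(n_2)$, then $n_3\le n_2<2X$ and $n_1=O(X)$.
\item Otherwise $0<n_1-n_2=O(X)$, and $1+n_2<2^{i/M}\le1+n_1$ for some integer $i$. Each $i$ allows $O(X^2)$ pairs $(n_1,n_2)$, and $i=O(\log X)$ unless the tuple is remote. For remote tuples, $f$ depends on the pair only through $n_1-n_2$.
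\end{itemize}
Altogether there are $O(X^3\log^{j+1}X)$ functions.

Next we check that each function either satisfies $|f|\ge1$ on $J$, or has the form \eqref{f} with $n_*^{\nu-1}\le G^2$. A remote $f$ is either a nonzero integer or has $n_*^\nu\le G$. For the other tuples $\ell\ne0$, and $G\ge n_3\cdots n_j$. If $\nu\ge3$, then $n_*^{\nu-2}\le G$, which suffices. The case $\nu=1$ is trivial. If $\nu=2$, then either $n_*\le n_3\le G$, or $f=\pm\omega_{n_1}\pm\omega_{n_2}$ with $n_1\ne n_2$, in which case $|f|\ge1$.

By Lemma \ref{sub} and $j\ge3$, each set $\{|f|\le X^{-\tau j}\}$ is covered, for large $X$, by $O(1)$ intervals of length $O(X^{4/3-\tau})$. The sum of the $\theta$th powers of all these lengths is
\begin{align*}
O\big(X^{3+4\theta/3-5}\log^{j+1}X\big)=O\big(X^{-2/3}\log^{j+1}X\big),
\end{align*}
which is summable over dyadic $X$. So the $\mu$ that are covered for infinitely many dyadic $X$ form a set of zero $\theta$-dimensional Hausdorff measure. We remove this set. We also remove the zeros of all functions \eqref{f}, which form a countable set.

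For each remaining $\mu$ there is $G_0$ such that $|f|\ge G^{-\tau j}$ whenever $G\ge G_0$. After enlarging $G_0$, \eqref{remote} gives $|\Omega(\bk)|\ge\frac12G^{-\tau j}$ for these tuples. For $G<G_0$ all divisors are nonzero, and only finitely many tuples have $n_2$ below any given bound. As $n_2\to\infty$ the tuples become remote, and by \eqref{remote} their divisors approach a finite set of nonzero numbers. These divisors are thus bounded away from zero, and \eqref{nr} follows.
\end{proof}

\subsection{Choice of Modes}\label{sec.modes}

The rest of this section prepares Theorem \ref{instab}. Fix any $L\in\cL$ and $s>1$. No arithmetic condition is imposed on $\mu$. Choose integers
\begin{align*}
r\ge8(s+1),\qquad P\ge(4r|\mu|)^{1/2},
\end{align*}
and take $\Gamma=P\Z^2$, regarded as a sublattice of $\Z^d$. For $k\in\cZ$ put
\begin{align*}
\rho(k):=|k|^2+\mu-\Omega_k=\frac{\mu^2}{|k|^2+\mu+\Omega_k}.
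\end{align*}
This is a strictly decreasing function of $|k|$, and
\begin{align}\label{rho}
\frac{\mu^2}{3|k|^2}\le\rho(k)\le\frac{\mu^2}{|k|^2},\qquad\lim_{|k|\to\infty}|k|^2\rho(k)=\frac{\mu^2}2.
\end{align}

Call a monomial \emph{balanced} if $\sum\sigma_i=0$ and $\sum\sigma_i|k_i|^2=0$. Its divisor is then $-\sum\sigma_i\rho(k_i)$. In general
\begin{align*}
\Omega(\bk)=\sum\sigma_i|k_i|^2+\mu\sum\sigma_i-\sum\sigma_i\rho(k_i).
\end{align*}
The first sum is a multiple of $P^2$. In degree at most $r$, the second term has modulus at most $P^2/4$ and the third at most $|\mu|/4$. Hence
\begin{align}\label{unbal}
|\Omega(\bk)|\ge|\mu|/2\qquad\mbox{for unbalanced monomials of degree at most }r.
\end{align}

A \emph{rectangle} is a quadruple, possibly degenerate, with $g_1-g_2+g_3-g_4=0$ and $|g_1|^2-|g_2|^2+|g_3|^2-|g_4|^2=0$. A finite set $\Lambda\subset\Z^2$ is \emph{closed} if every rectangle with three entries in $\Lambda$ has its fourth entry in $\Lambda$. On $\mathbb C^\Lambda$ define
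\begin{align*}
\cK(\zeta):=\sum_{\text{rectangles in }\Lambda}\zeta_{g_1}\bar\zeta_{g_2}\zeta_{g_3}\bar\zeta_{g_4}.
\end{align*}
We quote the following result.

\begin{theorem}[{\cite[Sections 2.2--2.4]{CKSTT}}]\label{ckstt}
For every $s>1$ and $A_1>1$ there are a finite closed set $\Lambda\subset\Z^2$, a time $T_0>0$ and a solution of $i\dot\zeta=\partial_{\bar\zeta}\cK$ such that
\begin{align}\label{growth}
\sum_{g\in\Lambda}|g|^{2s}|\zeta_g(T_0)|^2>A_1^2\sum_{g\in\Lambda}|g|^{2s}|\zeta_g(0)|^2.
\end{align}
\end{theorem}

This combines the construction of the frequency set with the diffusion theorem for the toy model. The resonant system of \cite{CKSTT} differs from ours only by conjugation, a rescaling of time and a common rotating phase. Since $\sum|\zeta_g|^2$ is conserved and $\kappa\ne0$, the same three operations let us replace $\cK$ in Theorem \ref{ckstt} by
\begin{align*}
\cK_\infty(\zeta):=\kappa\cK(\zeta)+\kappa'\Big(\sum|\zeta_g|^2\Big)^2.
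\end{align*}

Translations and dilations preserve rectangles, and \eqref{growth} survives dilations and small translations. We translate $\Lambda$ by a small rational vector lying outside a finite union of lines, circles and points, and then dilate by an integer. In this way we arrange that $\Lambda\subset\cZ$ and that, for distinct $g,g'\in\Lambda$,
\begin{align}\label{generic}
g\cdot g'\ne0,\qquad g\cdot(g-g')\ne0,\qquad g^\perp\cdot g'\ne0.
\end{align}
Here $g^\perp$ is $g$ rotated by a right angle. The cascade will take place on $N\Lambda$, for a large integer $N$.

We now choose the low modes, independently of $N$. Enumerate $\Lambda$ as $g_1,g_2,\dots$ and put
\begin{align*}
q_i:=t_ig_i^\perp,\qquad\cQ:=\{q_1,q_2,\dots\}\subset\cZ.
\end{align*}
The positive integers $t_i$ are chosen recursively, starting from $t_1=1$. Let $\Theta_i$ be the least nonzero modulus of a sum of at most $r$ terms $\pm\rho(k)$ with $k\in\cZ$ and $|k|\le4|q_i|$. Take $t_{i+1}$ so large that
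\begin{align}\label{lac}
t_{i+1}>(4r|q_i|)^2,\qquad r\rho(k)<\Theta_i/2\quad\mbox{whenever }|k|\ge|q_{i+1}|/2.
\end{align}

For large $N$ the sets $\cQ$ and $N\Lambda$ are disjoint. An index outside $\cQ\cup N\Lambda$ is called \emph{exterior}. For a monomial, let $e$ be the number of its exterior factors and $h$ the number of its factors with index in $N\Lambda$. Let $\ell_i$ be the sum of the signs of its factors with index $q_i$, and $\ell=(\ell_i)$.

\begin{lemma}\label{melnikov}
There is $c>0$ such that, for all large $N$, we have $|\Omega(\bk)|\ge c$ for every balanced monomial of degree at most $r$ with
\begin{align}\label{class}
\ell\ne0,\qquad\mbox{and either }e\le1\mbox{ or }(e=2\mbox{ and }h\le1).
\end{align}
\end{lemma}

\begin{proof}
Otherwise there are such monomials with $N\to\infty$ and divisors tending to zero. Along a subsequence, the signs, the indices in $\cQ$ and the vectors $g$ of the indices $Ng$ are constant, and each exterior index is either constant or tends to infinity. In the limit,
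\begin{align}\label{limit}
\sum_i\ell_i\rho(q_i)+\sum_{\text{constant exterior }(k,\sigma)}\sigma\rho(k)=0.
\end{align}
Let $i_0$ and $i_1$ be the least and the greatest $i$ with $\ell_i\ne0$. Write $q=q_{i_1}$ and $l=\ell_{i_1}$. By \eqref{lac} and $\Theta_{i_0}\le\rho(q_{i_0})$, the first sum in \eqref{limit} has modulus at least $\rho(q_{i_0})/2$. So some constant exterior index $k$ has $\rho(k)\ge\rho(q_{i_0})/4$, and then $|k|\le4|q_{i_0}|$ by \eqref{rho}. After conjugation we may assume that its sign is $-1$. In each case below we show that an exterior index equals $q$, which is absurd.

\emph{Case 1: there is no other constant exterior factor.} If $i_0<i_1$, then \eqref{limit} gives $|l|\rho(q)\ge\Theta_{i_1-1}$, against \eqref{lac}. So $i_0=i_1$ and $l\rho(q)=\rho(k)$. It follows that $l\ge1$ and $|k|\le|q|$.

If $e=1$, then \eqref{mom}, which holds for infinitely many $N$, gives $k=lq$. Hence $k=q$.

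If $e=2$, the other exterior index $k'$ is unbounded. By \eqref{mom} we then have $h=1$, with index $Ng$ say, and $|k'|=N|g|+O(1)$. Since $\sum\sigma_i|k_i|^2=0$, the signs of $k'$ and $Ng$ are opposite. Now $\sum\sigma_i=0$ gives $l=1$. Therefore $|k|=|q|$, and so $|k'|=N|g|$. But $k'=Ng+w$ with $w=\pm(q-k)$. Thus $2Ng\cdot w+|w|^2=0$ for infinitely many $N$, and $k=q$.

\emph{Case 2: there is a second constant exterior factor $(k',\sigma')$.} Here $h\le1$, and \eqref{mom} forces $h=0$.

If $i_0=i_1$, then $\sum\sigma_i=0$ and $l\ne0$ give $\sigma'=-1$ and $l=2$. So $k+k'=2q$ and $|k|^2+|k'|^2=2|q|^2$, whence $k=k'=q$.

If $i_0<i_1$, then \eqref{mom} reads $-\sigma'k'=lq+w$ with $w\in\Z^2$ and $|w|\le4r|q_{i_1-1}|\le|q|/2$. Hence $|k'|\ge|q|/2$, and $|l\rho(q)+\sigma'\rho(k')|<\Theta_{i_1-1}$ by \eqref{lac}. By \eqref{limit} and the definition of $\Theta_{i_1-1}$, this quantity vanishes. So $|k'|\le|q|$, which is incompatible with $|l|\ge2$. We conclude that $l=-\sigma'$, $|k'|=|q|$ and $k'=q+lw$. Then $|w|^2=-2l\,q\cdot w$ is a multiple of $t_{i_1}$, and it is smaller than $t_{i_1}$ by \eqref{lac}. Thus $w=0$ and $k'=q$.
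\end{proof}

\subsection{Normal Terms}\label{sec.terms}

Let $\cE$ consist of the monomials of degrees $3,\dots,r$ that are unbalanced or satisfy \eqref{class}. It contains all cubic monomials. By \eqref{unbal} and Lemma \ref{melnikov}, Theorem \ref{nf} applies in the norm $\|\cdot\|_{s,N}$, with constants independent of $N$. We describe the resulting $Z$ in terms of
\begin{align*}
I_i:=|y_{q_i}|^2,\qquad\eta_g:=y_{Ng}\quad(g\in\Lambda).
\end{align*}

\begin{lemma}\label{terms}
We have
\begin{align}\label{Z}
Z=F_0(I)+\sum_{k\in\cZ\setminus\cQ}F_k(I)|y_k|^2+\cK_N(\eta)+Z'+Z'',
\end{align}
with the following properties.
\begin{itemize}
\item The $F_k$ are real polynomials without constant term. Their degrees and coefficients are bounded uniformly in $k$ and $N$.
\item $\cK_N$ is a linear combination of balanced quartic monomials.
\item The monomials of $Z'$ have degree at least $6$, $e=0$, $\ell=0$ and $h\ge4$.
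\item The monomials of $Z''$ have $e=1$ and $h\ge5$, or $e=2$ and $h\ge2$, or $e\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
Every monomial of $Z$ is balanced. Consider one with $e\le1$, or with $e=2$ and $h\le1$. It has $\ell=0$, so it is a product of actions $I_i$ and of a balanced monomial of degree $e+h$ with no index in $\cQ$. In particular $e+h$ is even. If $e+h=2$, the latter monomial is $|y_k|^2$ by \eqref{mom}. The case $e=1$, $h=3$ cannot occur, because $\Lambda$ is closed. All remaining cases are listed in the statement. The $F_k$ are real because $Z$ is.
\end{proof}

The next lemma shows that $q_i$ singles out the mode $Ng_i$.

\begin{lemma}\label{quartic}
As $N\to\infty$, the coefficients of $\cK_N$ tend to those of $\cK_\infty$. Moreover, there are real numbers $\alpha_i$ such that
\begin{align}\label{shift}
\partial_{I_i}F_{Ng_j}(0)\longrightarrow\begin{cases}\alpha_i+\beta_i&\mbox{if }j=i,\\ \alpha_i&\mbox{if }j\ne i,\end{cases}
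\qquad\beta_i:=\frac{(p+1)^2\mu|q_i|^2}{L\,\Omega_{q_i}}.
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{Z4}. A quartic monomial appears in $\{H_3,\chi_3\}$ by splitting its factors into two pairs and completing each pair to a cubic monomial. There are boundedly many ways to do this. Each contributes at most a constant times the reciprocal of the divisor of one of the two cubic monomials.

Suppose a cubic monomial has two indices $Ng,Ng'\in N\Lambda$. If their signs are opposite, then $g\ne g'$, because the third index is nonzero. Up to sign and an error $O(1)$, the divisor is $N^2$ times one of
\begin{align*}
|g|^2+|g'|^2+|g+g'|^2,\qquad2g\cdot g',\qquad2g\cdot(g-g'),\qquad2g'\cdot(g-g').
\end{align*}
The first two arise for equal signs and the last two for opposite signs. None vanishes, by \eqref{generic}. So the bracket contributes $O(N^{-2})$ to $\cK_N$. In \eqref{H4} we may put $v=z$ in the limit, since $a_{Ng}\to1$ and $b_{Ng}\to0$. Then $\widetilde H_4$ has no balanced monomials, and the balanced part of the other two terms is $\cK_\infty$.

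Now let $q=q_i$ and $k=Ng_j$. The left side of \eqref{shift} is the total coefficient of $|z_q|^2|z_k|^2$ in \eqref{Z4}. The contribution of $H_4$ is a fixed polynomial in $a_q,b_q,a_k,b_k$. It therefore has a limit $\alpha_i$ that does not depend on $j$.

In the bracket, the pair $z_q\bar z_q$ cannot be completed, since $0\notin\cZ$. The other splittings pair one of the monomials
\begin{align*}
z_qz_k\bar z_{k+q},\qquad z_qz_{k-q}\bar z_k,\qquad z_qz_kz_{-k-q},\qquad z_kz_{q-k}\bar z_q
\end{align*}
with its conjugate. The last two have divisors of order $N^2$. The first two have divisors
\begin{align*}
\Omega_q-|q|^2-2q\cdot k+o(1),\qquad\Omega_q+|q|^2-2q\cdot k+o(1).
\end{align*}
If $j\ne i$, these also tend to infinity in modulus by \eqref{generic}, and the bracket contributes $o(1)$.

If $j=i$, then $q\cdot k=0$. By \eqref{H3}, the total coefficient in $H_3$ of each of the first two monomials is real and tends to
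\begin{align*}
V:=\frac{(p+1)\mu}{\sqrt L}(a_q+b_q),\qquad V^2=\frac{(p+1)^2\mu^2|q|^2}{L\,\Omega_q}.
\end{align*}
Consider three distinct modes and $F=c(z_1z_2\bar z_3+\bar z_1\bar z_2z_3)$ with $c$ real. Let $\chi$ be the corresponding part of $\chi_3$. Direct differentiation gives
\begin{align*}
\tfrac12\{F,\chi\}=\frac{c^2}{\Omega_1+\Omega_2-\Omega_3}\big(|z_1|^2|z_2|^2-|z_1|^2|z_3|^2-|z_2|^2|z_3|^2\big).
\end{align*}
Since $\Omega_q^2-|q|^4=2\mu|q|^2$, the contribution of the bracket tends to
\begin{equation*}
\frac{V^2}{\Omega_q-|q|^2}-\frac{V^2}{\Omega_q+|q|^2}=\frac{V^2}{\mu}=\beta_i.\qedhere
\end{equation*}
\end{proof}

\section{Dynamics}

\subsection{Almost Conservation of the Sobolev Norm}

Let $\Gamma=\Z^d$, $s_1=(d+1)/2$ and $s>s_1$. Take $M=\lceil s\rceil$ in \eqref{W} and put
\begin{align}\label{equiv}
\cN(y):=\sum_kW(|k|^2)^s|y_k|^2,\qquad\mbox{so that}\qquad\tfrac12\|y\|_s^2\le\cN(y)\le\|y\|_s^2.
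\end{align}

\begin{proposition}\label{drift}
Assume \eqref{nr}. Let $0<\gamma\le1$, and let $F\in\cP_j$, $j\ge3$, contain only monomials with $|\Omega(\bk)|<\gamma$. Then, with $C$ independent of $\gamma$,
\begin{align*}
|\{\cN,F\}(y)|\le C|F|\,\gamma^{\frac{s-s_1}{2\tau j}}\|y\|_s^j.
\end{align*}
\end{proposition}

\begin{proof}
The bracket multiplies $y^{\bk}$ by $iS$, where $S=\sum\sigma_iW(n_i)^s$. For paired monomials $S=0$. For the other monomials of $F$, \eqref{nr} gives $G^{-1}\le C\gamma^{1/(\tau j)}$.

In the first case of \eqref{height} the first two terms of $S$ cancel, so $|S|\le j\langle k_3\rangle^{2s}\le j\langle k_1\rangle^s\langle k_3\rangle^s$. In the second case we use $|k_1|\le j|k_2|$, which follows from \eqref{mom}, to get $|S|\le C\langle k_1\rangle^s\langle k_2\rangle^s$. Put $i'=3$ in the first case and $i'=2$ in the second. Then $G=\prod_{i\ne1,i'}|k_i|^2$, and so
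\begin{align*}
|S|\le C\gamma^{\frac{s-s_1}{2\tau j}}\langle k_1\rangle^s\langle k_{i'}\rangle^s\prod_{i\ne1,i'}\langle k_i\rangle^{s-s_1}.
\end{align*}
We sum over \eqref{mom} by Young's inequality, with the factors $1$ and $i'$ in $\ell^2$ and the others in $\ell^1$. Since $\sum\langle k\rangle^{s-s_1}|y_k|\le C\|y\|_s$, the result follows.
\end{proof}

\subsection{The Tuned Cascade}

We return to the setting of Sections \ref{sec.modes} and \ref{sec.terms}. First we choose the low actions.

\begin{lemma}\label{tune}
For large $N$ there are $\varpi_N\in\R$ and a vector $I^N$ with positive entries such that $|I^N|\le CN^{-2}$ and
\begin{align*}
\Omega_{Ng}+F_{Ng}(I^N)=N^2|g|^2+\varpi_N\qquad\mbox{for all }g\in\Lambda.
\end{align*}
\end{lemma}

\begin{proof}
Put $I=N^{-2}\xi$. It suffices to solve
\begin{align}\label{tuneeq}
N^2F_{Ng_j}(N^{-2}\xi)-N^2\rho(Ng_j)-\sum_i\alpha_i\xi_i=\mu\qquad\mbox{for all }j,
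\end{align}
since we may then take $\varpi_N=\mu+N^{-2}(\mu+\sum\alpha_i\xi_i)$. By \eqref{rho} and Lemmas \ref{terms} and \ref{quartic}, the left side of \eqref{tuneeq} converges to $\beta_j\xi_j-\mu^2/(2|g_j|^2)$, locally uniformly in $\xi$. The limiting system has the solution
\begin{align*}
\xi_j^*=\frac{\mu}{\beta_j}\Big(1+\frac{\mu}{2|g_j|^2}\Big).
\end{align*}
Its entries are positive, because $\beta_j$ has the sign of $\mu$ and $\mu>-1/2$. After division by $\beta_j$, the system \eqref{tuneeq} reads $\xi=\xi^*+\Psi_N(\xi)$, where $\Psi_N$ is continuous and tends to zero locally uniformly. Brouwer's theorem on a small ball around $\xi^*$ gives a positive solution.
\end{proof}

\begin{proposition}\label{cascade}
Let $\zeta$ solve $i\dot\zeta=\partial_{\bar\zeta}\cK_\infty$ on $[0,T_0]$, and let $N^{-s-1}\le\delta\le N^{-s}$. Define
\begin{align*}
y_{q_i}(0)=(I_i^N)^{1/2},\qquad y_{Ng}(0)=\delta\zeta_g(0),\qquad y_k(0)=0\quad\mbox{for exterior }k.
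\end{align*}
For large $N$, the solution of \eqref{nls} of mass $L$ given by $z(0)=\Phi(y(0))$ is smooth on $[0,T_0\delta^{-2}]$. On this interval $y=\Phi^{-1}(z)$ satisfies
\begin{align*}
\|y(t)\|_{s,N}\le C/N,\qquad|y_{Ng}(t)|=\delta\big(|\zeta_g(\delta^2t)|+o(1)\big)
\end{align*}
as $N\to\infty$, uniformly in $t$ and $\delta$.
\end{proposition}

\begin{proof}
The datum is smooth by \eqref{close}. Write $\|\cdot\|=\|\cdot\|_{s,N}$, and let $w$ be the exterior part of $y$. Consider the largest initial subinterval of $[0,T_0\delta^{-2}]$ on which the solution exists and
\begin{align}\label{boot}
|I-I^N|\le\delta^4,\qquad|\eta|\le\delta(1+\sup|\zeta|),\qquad\|w\|\le\delta^{5/2}.
\end{align}
There $\|y\|\le C/N$, so the remainder in \eqref{normal} satisfies $\|\cX\|\le CN^{-r}\le C\delta^8$. We improve the three bounds in turn, using \eqref{Z} and the multilinear estimate of Lemma \ref{alg}.

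For exterior $k$, the coefficient $\Omega_k+F_k(I)$ is real and does not affect $|w_k|$. Only $Z''$ and $\cX$ remain, and they give
\begin{align*}
\|w(t)\|\le C\int_0^t\big(\delta^5+\delta^2\|w\|+\|w\|^2\big)\,dt'.
\end{align*}
Since $\|w\|^2\le\delta^5$ and $t\le T_0\delta^{-2}$, Gronwall's inequality yields $\|w\|\le C\delta^3$.

All terms of \eqref{Z} other than $Z''$ commute with the actions $I_i$. Hence
\begin{align*}
|\dot I|\le C\big(\delta^5\|w\|+\delta^2\|w\|^2+\|w\|^3+\delta^8\big)\le C\delta^8,
\end{align*}
and $|I-I^N|\le C\delta^6$.

In the equation for $\eta_g$, replacing $F_{Ng}(I)$ by $F_{Ng}(I^N)$ costs $O(\delta^7)$. The term $Z'$ contributes $O(N^{-2}\delta^3)$, and $Z''$ and $\cX$ contribute $O(\delta^7)$. By Lemma \ref{tune},
\begin{align*}
i\dot\eta_g=(N^2|g|^2+\varpi_N)\eta_g+\partial_{\bar\eta_g}\cK_N(\eta)+O(N^{-2}\delta^3).
\end{align*}
Put $\eta_g(t)=\delta e^{-i(N^2|g|^2+\varpi_N)t}\tilde\zeta_g(\delta^2t)$. The phases cancel in $\cK_N$, because its monomials are balanced. By Lemma \ref{quartic},
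\begin{align*}
i\tilde\zeta'=(\partial_{\bar\zeta}\cK_\infty)(\tilde\zeta)+o(1),\qquad\tilde\zeta(0)=\zeta(0).
\end{align*}
So $\tilde\zeta=\zeta+o(1)$ by Gronwall's inequality.

For large $N$ all the inequalities in \eqref{boot} are therefore strict. The bound $\|y\|\le C/N$ keeps the solution inside the domains of our coordinate changes and bounds its Fourier coefficients in $\ell^1$. So the subinterval is all of $[0,T_0\delta^{-2}]$.
\end{proof}

\section{Conclusion}\label{sec.concl}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $E_\theta$ be the set of $L\in\cL$ for which $\mu$ lies in the exceptional set of Theorem \ref{nonres}. Since $L\mapsto\mu$ is a diffeomorphism onto its image, $E_\theta$ has zero $\theta$-dimensional Hausdorff measure.

It suffices to treat smooth data. Indeed, we can truncate the Fourier series of the datum, adjust the zero mode to restore the mass, and pass to the limit by local well-posedness.

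Put $\gamma=\varepsilon^{1/2}$ and $z(t)=\gamma\tilde z(\gamma t)$. Then $\|\tilde z(0)\|_s\le B\gamma$, and $\tilde z$ evolves under the Hamiltonian
\begin{align*}
\gamma^{-3}H(\gamma\tilde z)=\gamma^{-1}H_2+H_3+\gamma H_4+\cdots.
\end{align*}
We must follow $\tilde z$ up to time $\gamma^{1-2K}$. Fix an integer $r\ge2K+1$, and let $\cE$ consist of the monomials of degrees $3,\dots,r$ with $|\Omega(\bk)|\ge\gamma$. Their divisors for the frequencies $\Omega_k/\gamma$ have modulus at least $1$. So Theorem \ref{nf} applies to the rescaled Hamiltonian in the norm $\|\cdot\|_s$, with constants independent of $\gamma$.

Let $y=\Phi^{-1}(\tilde z)$. As long as $\|y\|_s\le2B\gamma$, \eqref{normal} and Proposition \ref{drift} give
\begin{align}\label{rate}
\Big|\frac d{dt}\cN(y)\Big|\le C\sum_{j=3}^r\gamma^{\,j+\frac{s-s_1}{2\tau j}}+C\gamma^{r+1}.
\end{align}
The hypothesis on $s$ implies $s-s_1>2\tau(K+\frac12)^2$. Hence, for every $j$,
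\begin{align*}
j+\frac{s-s_1}{2\tau j}\ge\sqrt{2(s-s_1)/\tau}>2K+1.
\end{align*}
Also $r+1>2K+1$. So $\cN(y)$ varies by $o(\gamma^2)$ over times of modulus at most $\gamma^{1-2K}$, as $\varepsilon\to0$. By \eqref{close} and \eqref{equiv}, $\|y\|_s\le(\sqrt2+o(1))B\gamma$. For small $\varepsilon$ this improves the assumed bound, so by continuity it holds on the whole interval. Finally \eqref{close} and \eqref{bog} give
\begin{equation*}
D_s(\psi(t))\le(\sqrt2+o(1))B^2\varepsilon\le2B^2\varepsilon\qquad\mbox{for }|t|\le\varepsilon^{-K}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{instab}]
Take $A_1=8B^2A$, and choose $\Lambda$, $\zeta$, $T_0$ and $\cQ$ as in Section \ref{sec.modes}, with $\zeta$ a solution for $\cK_\infty$. Replacing $\zeta(t)$ by $c\zeta(c^2t)$ and changing $T_0$, we may assume that $\sum|g|^{2s}|\zeta_g(0)|^2=1$.

Apply Proposition \ref{cascade} and put $T=T_0\delta^{-2}$. By \eqref{close}, $\|z(t)\|_s=(1+O(1/N))\|y(t)\|_s$. The set $\cQ$ does not depend on $N$, so its modes contribute $O(1/N)$ to $\|y(0)\|_s$. Together with \eqref{bog} and \eqref{growth}, this gives constants $N_0$ and $C_1$ such that
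\begin{align*}
D_s(\psi(0))\le2B\Big(\delta N^s+\frac{C_1}N\Big),\qquad D_s(\psi(T))\ge\frac{A_1}{2B}\,\delta N^s
\end{align*}
whenever $N\ge N_0$ and $N^{-s-1}\le\delta\le N^{-s}$. Given $\varepsilon\in(0,1]$, take
\begin{align*}
N=\Big\lceil\frac{\max\{N_0,4B,4BC_1\}}{\varepsilon}\Big\rceil,\qquad\delta=\frac{\varepsilon}{4B}N^{-s}.
\end{align*}
Then $\delta$ lies in the required range, $D_s(\psi(0))\le\varepsilon$ and $D_s(\psi(T))\ge A\varepsilon$. Moreover $T=16B^2T_0N^{2s}\varepsilon^{-2}\le C\varepsilon^{-2s-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound in \eqref{twosided} is Theorem \ref{stab} with $\theta=1$. If $K>2s+2$, then for any $A$ and all small $\varepsilon$ the solution of Theorem \ref{instab} satisfies $T\le\varepsilon^{-K}\le D_s(\psi(0))^{-K}$ and $D_s(\psi(T))\ge A\,D_s(\psi(0))$. This gives the upper bound. For (2), fix $\varepsilon$ small, then take $A$ large, and use Appendix \ref{app} after multiplying the solution by a constant phase.
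\end{proof}

The square root in \eqref{twosided} comes entirely from the factor $j$ in the exponent of \eqref{nr}. Suppose that, for some mass, \eqref{nr} holds with $G^{-\tau j}$ replaced by $G^{-\tau_0}$, where $\tau_0$ is independent of $j$ and $M$. The exponents in \eqref{rate} then become $j+(s-s_1)/(2\tau_0)$, and the same proof gives stability for $s\ge(d+1)/2+4\tau_0K$. This would match Theorem \ref{instab} up to a constant factor. We have not proved such an estimate for any mass. We also leave open whether the exceptional set can be taken empty, and whether Theorem \ref{instab} has an analogue for $d=1$ and $p\ge2$.

\appendix
\section{}\label{app}

If $\psi$ solves \eqref{nls}, so does the function with Fourier coefficients $e^{-i(|m|^2+2k\cdot m)t}\psi_{k+m}(t)$. This Galilean transformation preserves the mass. Since
\begin{align*}
D_s(\psi)^2=\sum_{k\ne0}\langle k\rangle^{2s}|\psi_{k+m}|^2,
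\end{align*}
it reduces Theorems \ref{stab} and \ref{instab} to the case $m=0$.

If $\psi$ has mass $L$, then $(\sqrt L-|\psi_m|)^2\le L-|\psi_m|^2\le D_s(\psi)^2$. Therefore
\begin{align*}
D_s(\psi)\le\min_{\varphi\in\R}\|e^{-im\cdot x}\psi-\sqrt Le^{i\varphi}\|_{H^s}\le\sqrt2\,D_s(\psi).
\end{align*}
For fixed $m$, multiplication by $e^{im\cdot x}$ is an isomorphism of $H^s$. So $D_s(\psi)$ is comparable to the $H^s$ distance from $\psi$ to the orbit of the plane wave.

\end{document}
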